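# Exact 1/4 and 3/4 magnetization plateaus in dimerized zig-zag ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dimerized spin-1/2 zig-zag Heisenberg ladder has exactly flat plateaus at 1/4 and 3/4 of saturation in the thermodynamic limit. For weakly coupled plaquettes they occur throughout the window in which the first-order XXZ Hamiltonian has anisotropy larger than one, and we determine their edges to leading order. The proof rests on a finite-temperature criterion for plateaus of period two, which does not require a self-adjoint transfer operator.

## 1. Introduction

A magnetization plateau with half-integer spin per unit cell calls for a doubling of the period [1]. Such a plateau is produced by interactions, and it cannot be read off from the levels of isolated clusters.

Cabra and Grynberg [2] studied a zig-zag ladder dimerized along both the legs and the zig-zag bonds. Diagonalizing up to 24 spins, they observed plateaus of this kind at $\langle M\rangle=1/4$ and $3/4$ for finely tuned couplings. They left open whether these survive in an extended region of the infinite system, and they suspected a hidden symmetry.

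Elias, Arlego and Lamas [3] later applied the strong-coupling method of Totsuka and Mila [4] to a slightly more general ladder. They derived a first-order XXZ Hamiltonian, identified the two plateaus with its Néel phase, and supported this with DMRG data. A first-order calculation does not show that the plateaus stay flat when higher orders are included. The rigorous expansions of Ref. [5] need a small quantum term, so they could reach only the vicinity of the Ising limit. Here we prove the prediction in the entire Néel window.

We group the spins into plaquettes $x$ with sites $1,\dots,4$, and use primes for plaquette $x+1$:

$$
\begin{aligned}
H=\sum_x\big[&\,r(\vec S_1\!\cdot\!\vec S_2+\vec S_3\!\cdot\!\vec S_4)+s(\vec S_1\!\cdot\!\vec S_3+\vec S_2\!\cdot\!\vec S_4)\\
&+\varepsilon d\,(\vec S_2\!\cdot\!\vec S_3+\vec S_4\!\cdot\!\vec S_1')+\varepsilon w\,(\vec S_3\!\cdot\!\vec S_1'+\vec S_4\!\cdot\!\vec S_2')\big]-hS^z_{\rm tot}.
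\end{aligned}\tag{1}
$$

This is the ladder of Ref. [2], with $r=J_2(1+\delta_2)$, $s=J_1(1+\delta_1)$, $\varepsilon d=J_2(1-\delta_2)$ and $\varepsilon w=J_1(1-\delta_1)$. If $e(h)$ is the ground-state energy per plaquette of the infinite ladder, then $\langle M\rangle=-e'(h)/2$. At a kink of $e$ we allow all values between the one-sided derivatives.

The reference system is the spin-1/2 chain

$$
H_{XXZ}=\sum_x\big[J_\perp(T^x_xT^x_{x+1}+T^y_xT^y_{x+1})+J_zT^z_xT^z_{x+1}-bT^z_x\big],\qquad J_z>0. \tag{2}
$$

Its ground-state energy per site equals the zero-field value precisely for $|b|\le g$ [6,7]. Here $g=0$ if $J_z\le|J_\perp|$, and otherwise

$$
g=|J_\perp|\sinh\eta\sum_{k\in\mathbb Z}\frac{(-1)^k}{\cosh k\eta}>0,\qquad \cosh\eta=\frac{J_z}{|J_\perp|}, \tag{3}
$$

with $g=J_z$ at $J_\perp=0$.

**Theorem.** *Let $r,s>0$ and $d,w\ge0$ with $d+w>0$. Put $R=\sqrt{r^2-rs+s^2}$, $J_z=(d+2w)/16$, and*

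$$
\begin{aligned}
J_\perp^{(0)}&=\frac{2R+r+s}{12R}(d-2w), & h^{(0)}&=R+\varepsilon\Big[J_z+d\,\frac{2R-r-s}{4R}\Big],\\
J_\perp^{(1)}&=\frac14(d-2w), & h^{(1)}&=r+s+3\varepsilon J_z .
\end{aligned}\tag{4}
$$

*For $m=0,1$, the fields at which the infinite ladder has exactly $\langle M\rangle=(2m+1)/4$ form an interval with end points*

$$
h^{(m)}\pm\varepsilon\, g(J_\perp^{(m)},J_z)+o(\varepsilon),\qquad \varepsilon\to0 .
$$

*In particular, for all sufficiently small $\varepsilon>0$ there is a plateau at $3/4$ if $6/5<d/w<10/3$, and one at $1/4$ if $4(2R+r+s)|d-2w|<3R(d+2w)$. Outside these windows the respective width is $o(\varepsilon)$.*

Our method descends from the partition-function bootstrap in OpenAI's proof of the Haldane gap [8]; see also Tasaki [9]. Grover [10] extended that bootstrap to degeneracies caused by an on-site symmetry. These arguments assume a self-adjoint spatial transfer operator, a property that is in general lost in a magnetic field. We replace it by analytic continuation in the temperature, and we use rings of odd length to control the degeneracy. The starting condition is verified analytically, with no numerical input.

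The paper is arranged as follows. Section 2 establishes the criterion. Section 3 shows that the XXZ chain satisfies it throughout its Néel phase. Section 4 transfers it to the ladder, and Section 5 discusses the scope of the result.

## 2. Transfer operator analysis

Consider rings of $n\ge3$ cells of dimension $p$, with self-adjoint Hamiltonian

$$
H_n=\sum_x(U_x+V_{x,x+1}),\qquad V=\sum_i v_iA_i\otimes B_i,\qquad \|A_i\|,\|B_i\|\le1,\quad \sum_i|v_i|\le J .
$$

No bound is placed on $U$. Let $Z_n(t)={\rm Tr}\,e^{-tH_n}$, and let $e$ be the ground-state energy per cell of the infinite chain. Cutting and joining rings shows that the lowest level of $H_n$ is $ne+O(J)$.

We recall the transfer construction [8,9]. Shift $U$ so that its lowest eigenvalue is zero, and expand $e^{-tH_n}$ in $V$. Each bond then carries a history $\omega$, a finite set of times in $[0,t]$ with labels $i$. The measure $\prod|v_i|\,dt$ on histories has total mass $e^{Jt}$. The trace factorizes into single-cell traces $X(\omega,\omega')$, each of modulus at most $p$.

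Thus $Z_n={\rm Tr}\,X^n$, where $X$ has Hilbert–Schmidt norm at most $pe^{Jt}$. A product trial state gives $Z_n\ge e^{-nJt}$. Ordering the eigenvalues by decreasing modulus and using Weyl's inequality, we have

$$
Z_n(t)=\sum_j\lambda_j(t)^n,\qquad \sum_j|\lambda_j|^2\le p^2e^{4Jt}|\lambda_1|^2 . \tag{5}
$$

Both relations are unaffected by shifts of $U$.

For any square-summable family $\{\lambda_j\}$, the generating function of the power sums is meromorphic with poles at the points $1/\lambda_j$. Hence the power sums determine the nonzero members, and $\limsup_n|\sum_j\lambda_j^n|^{1/n}=\max_j|\lambda_j|$.

Since $Z_n>0$, the spectrum of $X$ is invariant under complex conjugation, and by Pringsheim's theorem we may take $\lambda_1>0$. Then $\log\lambda_1$ is the pressure. It is convex in $t$, the ratio $t^{-1}\log\lambda_1$ is nonincreasing, and

$$
-te\le\log\lambda_1(t)\le-te+\log p . \tag{6}
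$$

We need two elementary lemmas.

**Lemma 1.** *Along a sequence of chains with fixed $p,J$ and convergent $t>0$, suppose that each $Z_n$ converges to the partition function of some limiting chain. Then the nonzero eigenvalues $\lambda_j$ converge, with multiplicities, to those of that chain.*

*Proof.* The bound on $Z_3$ bounds $U$ from below, so $\sum_j|\lambda_j|^2$ stays bounded. The entire functions

$$
\prod_j(1-\lambda_jz)e^{\lambda_jz+\lambda_j^2z^2/2}=\exp\Big(-\sum_{n\ge3}Z_nz^n/n\Big)
$$

are therefore locally uniformly bounded, and their Taylor coefficients converge. Hurwitz's theorem gives the claim. ∎

**Lemma 2.** *Let $x_1\ge x_2\ge\dots\ge0$ satisfy $|\sum_ix_i^k-2|\le v$ for $k=1,2,3$, with $v$ small. Then $x_1,x_2=1+O(\sqrt v)$ and $\sum_{i\ge3}x_i=O(v)$.*

*Proof.* We have $\sum_ix_i(1-x_i)^2\le4v$. The $x_i\le1/2$ thus sum to at most $16v$, and the others lie within $\sqrt{8v}$ of 1. By the case $k=1$ there are exactly two of the latter. ∎

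### A. Iteration in temperature

Let $\alpha>0$ be the minimum, over the points of $[4,12]$, of the harmonic measure of the slit $[1,3]$ in the slit strip $\{1<{\rm Re}\,z<13\}\setminus[1,3]$. Fix $a\ge1$ with $4^{-a}\le\alpha/4$. Our criterion is the following.

**Condition $C(\beta)$.** There is a real $\bar e$ such that, for every $t\in[\beta,3\beta]$, the numbers $\lambda_j(t)e^{t\bar e}$ consist of one at distance less than $\beta^{-a-3}$ from $1$, one at distance less than $\beta^{-a-3}$ from $-1$, and others of modulus less than $\exp(-\beta^{-a})$.

**Proposition 1.** *There is $\beta_0=\beta_0(p,J)$ such that $C(\beta)$ implies $C(4\beta)$ for all $\beta\ge\beta_0$.*

*Proof.* Shift the energy so that $\bar e=0$. Put $\delta=\beta^{-a}$ and $u=\beta^{-a-3}$. Let $L$ be the least even integer above $\beta^{a+2}$, and put $v=Lu=O(1/\beta)$. The constants in $O(\cdot)$ are absolute once $\beta\ge\beta_0$.

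Monotonicity of $t^{-1}\log\lambda_1$ bounds $\log\lambda_1$ from above, and convexity bounds it from below. This gives

$$
\log\lambda_1(t)=O(u),\qquad \beta\le t\le13\beta . \tag{7}
$$

*The third eigenvalue.* Consider the entire function

$$
G_n=\tfrac16\big(Z_n^3-3Z_nZ_{2n}+2Z_{3n}\big). \tag{8}
$$

For real $t$ it equals $\sum_{i<j<k}(\lambda_i\lambda_j\lambda_k)^n$, so $\limsup_n|G_n|^{1/n}=|\lambda_1\lambda_2\lambda_3|$. By hypothesis, $|G_n|\le C_\beta e^{n(O(u)-\delta)}$ on $[\beta,3\beta]$.

Since $|Z_n(z)|\le Z_n({\rm Re}\,z)$, Eqs. (5) and (7) give $|G_n|\le C_\beta e^{nO(u)}$ in the strip $\beta\le{\rm Re}\,z\le13\beta$. The two-constants theorem, followed by $n\to\infty$, yields $|\lambda_1\lambda_2\lambda_3|\le e^{O(u)-\alpha\delta}$ on $[4\beta,12\beta]$. Using (7) and $|\lambda_3|^2\le|\lambda_2\lambda_3|$, we obtain

$$
|\lambda_3(t)|\le e^{-\alpha\delta/3},\qquad 4\beta\le t\le12\beta . \tag{9}
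$$

Now $L\delta\ge\beta^2$, whereas the prefactor in (5) grows only exponentially in $\beta$. Hence, for $n\ge L$ and $t\in[\beta,3\beta]\cup[4\beta,12\beta]$,

$$
Z_n(t)=\lambda_1^n+\lambda_2^n+O(v^4). \tag{10}
$$

*The energy levels.* For $L\le n\le2L$ and $t\in[\beta,3\beta]$, Eq. (10) gives $Z_n(t)=1+(-1)^n+O(v)$. For even $n$, apply Lemma 2 to the Boltzmann factors $x_i=e^{-\beta E_i}$. For $t\in[4\beta,12\beta]$ this gives

$$
Z_n(t)=x_1^{t/\beta}+x_2^{t/\beta}+O(v^4)=2+O(\sqrt v). \tag{11}
$$

For the odd ring, $Z_{L+1}(t)\le Z_{L+1}(\beta)^{t/\beta}=O(v^4)$.

*The second eigenvalue.* Let $t\in[4\beta,12\beta]$. Equations (7), (10) and (11) imply $\lambda_2^L=1+O(\sqrt v)$. Therefore $|\lambda_2|>|\lambda_3|$, and $\lambda_2$ is real by conjugation symmetry. The odd ring gives $\lambda_1^{L+1}+\lambda_2^{L+1}=O(v^4)$, so

$$
\lambda_2=-\lambda_1\big(1+O(v^4/L)\big),\qquad Z_{kL}(t)=2\lambda_1^{kL}+O(v^4)\quad(k=1,2). \tag{12}
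$$

*The leading eigenvalue.* The power sums of any two numbers obey $P_1^3-3P_1P_2+2P_3=0$. By (11), the quantities $P_j=Z_{kL}(4j\beta)$ obey this up to $O(v^4)$. Put $\rho_j=[\lambda_1(4j\beta)/\lambda_1(4\beta)^j]^L$. Inserting (12), we find

$$
\rho_3=3\rho_2-2+O(v^4),\qquad \rho_3^2=3\rho_2^2-2+O(v^4).
$$

Eliminating $\rho_3$ leaves $6(\rho_2-1)^2=O(v^4)$. Hence $\rho_2,\rho_3=1+O(v^2)$.

Set $\bar e'=-(4\beta)^{-1}\log\lambda_1(4\beta)=O(u/\beta)$. The convex function $\log\lambda_1(t)+t\bar e'$ is $O(v^2/L)$ at $t=4\beta,8\beta,12\beta$, and hence on the whole interval. Since $v^2/L=O(\beta^{-a-4})$, the first two requirements of $C(4\beta)$ hold for large $\beta$. By (9), the remaining numbers have modulus less than $e^{-\alpha\delta/4}\le\exp(-(4\beta)^{-a})$. ∎

### B. Quantization of the magnetization

Suppose that $H_n$ conserves $Q=\sum_xQ_x$, where $Q_x$ has integer spectrum.

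**Proposition 2.** *If $H_n-bQ$ satisfies $C(\beta)$, with one fixed $\beta\ge\beta_0$, for all $b$ in an open interval $I$, then $e(b)$ is affine on $I$ with slope in $\frac12\mathbb Z$.*

*Proof.* The condition holds at all scales $\beta_k=4^k\beta$, with constants $\bar e_k(b)$. By (6), $\bar e_k(b)\to e(b)$. Let $L_k$ be the length used at scale $\beta_k$, and let $n=L_k$ or $L_k+2$.

By Lemma 2, two levels of this ring lie within $o(1/\beta_k)$ of $n\bar e_k(b)$, and all others are at least $1/\beta_k$ higher. Every level is affine in $b$ with integer slope. Since the lowest two never meet the others, they are the same two levels throughout $I$. They stay within $o(1)$ of each other, so for large $k$ they have equal slopes.

The ground-state energy $E_n(b)$ is therefore affine on $I$ with integer slope. Finally,

$$
E_{L_k+2}(b)-E_{L_k}(b)=2\bar e_k(b)+o(1)\longrightarrow 2e(b).
$$

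A limit of affine functions with integer slopes is again such a function. ∎

The doubling of the period is visible on these rings. Summing the increments $\bar e_{k+1}-\bar e_k$ gives $E_n=ne+o(1)$, so the ground state has exactly the charge $-ne'(b)$. If $e'(b)$ is half-odd, the Lieb–Schultz–Mattis twist [1] shifts its momentum by $\pi$ at an energy cost $O(1/n)$, which is far below $1/\beta_k$. The two lowest levels thus differ in momentum by $\pi$.

## 3. Analysis of the XXZ chain

Let $J_z>|J_\perp|$, and add a constant to (2) so that $e(b)=0$ for $|b|\le g$. We write $O(t^{-\infty})$ for a quantity smaller than every inverse power of $t$.

**Proposition 3.** *Let $b_0<g$. As $t\to\infty$, uniformly in $|b|\le b_0$,*

$$
\lambda_1=1+O(t^{-\infty}),\qquad \lambda_2=-1+O(t^{-\infty}),\qquad |\lambda_3|\le\exp(-c\,t^{-1/2})
$$

*for some $c>0$. In particular $C(\beta)$ holds for all large $\beta$.*

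For $J_\perp=0$ the transfer matrix is $2\times2$, with off-diagonal entries 1 and diagonal entries $e^{-t(J_z\pm b)/2}$, and the claim is immediate. Otherwise we choose units with $|J_\perp|=2$.

In this section $H$ is the zero-field Hamiltonian and $T^z$ is the total magnetization. Since $e(\pm g)=0$,

$$
H\mp gT^z\ge-C \tag{13}
$$

on every ring.

### A. Zero field

Let $L$ be even, so that the sign of $J_\perp$ is immaterial. We shall prove that

$$
Z_L(t)=2+O(L^{-\infty}),\qquad L^2/10\le t\le2L^2 . \tag{14}
$$

**Spin gap.** Let $E_L(\nu)$ be the lowest energy with $T^z=\nu$. We claim that, for some $\gamma>0$ and all large $L$,

$$
E_L(\nu)\ge E_L(0)+\gamma\qquad(\nu\ne0). \tag{15}
$$

By (13) and spin-flip symmetry, it suffices to show that $E_L(0)\to0$ and that $\liminf E_L(\nu)>0$ for each fixed $\nu\ge1$.

Put $K_l(\phi)=\sum_ke^{-l\eta|k|}e^{ik\phi}$ and $\Theta_l(\phi)=\int_0^\phi K_l$. The ground state of sector $\nu$ is the Bethe state with $N=L/2-\nu$ real roots satisfying [6]

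$$
\xi(\phi_j)=2\pi j-\pi(N+1),\qquad \xi(\phi)=L\Theta_1(\phi)-\sum_j\Theta_2(\phi-\phi_j).
$$

Its energy is ${\rm const}\cdot L-2\sinh\eta\sum_jK_1(\phi_j)$. Kozlowski [7] proved that $L^{-1}\sum_j\delta_{\phi_j}$ converges weakly to $f\,d\phi/2\pi$ on the circle, where

$$
f(\phi)=\sum_k\frac{e^{ik\phi}}{2\cosh k\eta}>0,\qquad f+K_2*f=K_1 .
$$

Here the convolution is taken with $d\phi/2\pi$.

It follows that $\xi'/L\to f$ uniformly, together with its derivatives. Since $\xi$ increases by $2\pi(L-N)$ over a period, the quantization condition holds at exactly $L-N$ points of the circle: the $N$ roots and $2\nu$ holes.

By Poisson summation and two integrations by parts, the sum of $f$ over these points is $\int f\xi'\,d\phi/2\pi+O(1/L)$. Inserting $\xi'$ and using $f+K_2*f=K_1$ gives

$$
E_L(\nu)=2\sinh\eta\sum_{\rm holes}f(\phi)+O(1/L),
$$

where the extensive term vanishes by our normalization. This proves (15).

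**Loops.** We use the loop representation of Ref. [11]. Up to a constant and a sublattice rotation, $H=-\sum_x|\chi\rangle\langle\chi|_{x,x+1}$, with $|\chi\rangle=e^{\eta/2}|{\uparrow\downarrow}\rangle+e^{-\eta/2}|{\downarrow\uparrow}\rangle$.

Expanding $e^{-tH}$ places rungs between neighboring time lines on the $L\times t$ torus. Following the lines, and crossing and reversing direction at each rung, produces loops. The spins orient the loops, and each half-turn has weight $e^{\pm\eta/2}$. After summing over orientations, a contractible loop has weight $y=2\cosh\eta>2$ and any other loop has weight 2. This defines a probability measure on rung configurations.

Let $\Gamma(P,P')$ be the sum of the time-ordered thermal correlations $\langle T^+(P)T^-(P')\rangle$ and $\langle T^-(P)T^+(P')\rangle$. Only configurations with $P,P'$ on one loop contribute. The weight of that loop is replaced by $z+1/z\ge2$ for some $z>0$. Hence

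$$
{\rm Prob}(P,P'\text{ on the same loop})\le\tfrac y2\,\Gamma(P,P'). \tag{16}
$$

We bound $\Gamma$ by a version of the Hastings–Koma argument [12]. Let the time separation be $\tau\le t/2$, and let $A=T^\pm_x$, $B=T^\mp_{x'}$. Each correlation is a Gibbs average of $\langle\psi|Ae^{-\tau(H-E_\psi)}B|\psi\rangle$ over joint eigenvectors $\psi$ of $H$ and $T^z$.

The states with $E_\psi\ge E_L(0)+\gamma/2$ contribute at most $2^Le^{-\gamma t/4}$. For each remaining state, (15) shows that $T^z\psi=0$, and that $A\psi$ and $B\psi$ have energies in $E_\psi+[\gamma/2,CL]$. Its matrix element is therefore at most $e^{-\gamma\tau/2}$.

For decay in space, choose a smooth $F(E)=\int k(\theta)e^{-i\theta E}d\theta$ that equals $e^{-\tau E}$ on $[\gamma/2,CL]$ and vanishes outside $[\gamma/4,CL+1]$. Each of its derivatives can be bounded uniformly in $\tau$ and $L$, so $|k(\theta)|\le C_NL(1+|\theta|)^{-N}$ for every $N$. Since $F$ vanishes for negative arguments, the matrix element equals

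$$
\int k(\theta)\,\langle\psi|[e^{i\theta H}Ae^{-i\theta H},B]|\psi\rangle\,d\theta .
$$

The Lieb–Robinson bound [12] makes this at most $C_NL|x-x'|^{-N}$ for every $N$.

Put $\ell=L/100$, and measure distances in the maximum norm on the torus. We have shown that (16) is $O(L^{-\infty})$ whenever $P,P'$ are at distance at least $\ell/2$.

Adding a rung multiplies the weight by at most $y^2/2$. The probability that some vertical segment is shorter than $L^{-N}$ is thus $O(L^{3-N})$. If there is no such segment, a loop of diameter larger than $\ell$ contains a set of distant pairs $(P,P')$ of measure at least $L^{-2N}$. Integrating (16) and taking $N$ arbitrary, we conclude that

$$
{\rm Prob}(\text{some loop has diameter}>\ell)=O(L^{-\infty}). \tag{17}
$$

**The two phases.** Color the strips between time lines alternately black and white. A rung cuts the strip that it crosses and connects the two adjacent strips. Call it a cut if it crosses a black strip, and a bond otherwise. The loops are the boundaries between black and white clusters.

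If all loops have diameter at most $\ell$, the region outside them is a single wrapping cluster, and all clusters of the other color have diameter at most $\ell$. Translation by one site exchanges the colors. Let $\mathcal A$ be the event that all black clusters have diameter at most $\ell$. Then (17) gives

$$
Z_L(t)=2e^{{\rm const}\cdot Lt}\,Y(1)\big(1+O(L^{-\infty})\big),\qquad Y(\mu)=\int_{\mathcal A}d\omega\;y^{\#\rm loops}\mu^{\#\rm bonds}, \tag{18}
$$

where $d\omega$ is Lebesgue measure on finite sets of rungs.

On $\mathcal A$, Euler's formula reads $\#{\rm loops}=2\,\#{\rm black\ clusters}+\#{\rm bonds}-\#{\rm cuts}$. So $Y(\mu)$ is the restriction to $\mathcal A$ of the continuum random-cluster model with $q=y^2>4$, bond rate $\mu y$ and cut rate $1/y$.

We use the following theorem of Duminil-Copin, Li and Manolescu [13]. For $q>4$, when the ratio of bond rate to cut rate equals $q$, the free infinite-volume measure connects the origin to distance $n$ with probability at most $e^{-cn}$. That ratio corresponds to $\mu=1$. By the standard comparison inequalities, the bound extends to free measures in any planar domain and to all $\mu\le1$.

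Differentiating (18), we get

$$
\partial_\mu\log Y=\int_{\rm white}dP\;\big\langle y^{\pm1}\,1_{\mathcal A}(\omega\cup P)\big\rangle_\mu . \tag{19}
$$

The upper sign applies if the two black sides of $P$ are already connected, and the average is taken with the weight in $Y(\mu)$.

Take the square $\Lambda$ of side $20\ell$ centered at $P$, and condition on all black clusters not contained in $\Lambda$. The unexplored domain contains the concentric square $\Lambda'$ of side $16\ell$. In this domain the law is the free measure, conditioned on all diameters being at most $\ell$. By the exponential bound, removing this last conditioning costs $O(L^{-\infty})$.

Now couple this free measure monotonically to the infinite-volume free measure at the same $\mu$, exploring the clusters of the larger configuration that leave $\Lambda'$. What remains has free boundary conditions for both, so the two configurations can be taken equal there. Except with probability $O(L^{-\infty})$, they agree within distance $\ell$ of $P$, and the clusters adjacent to $P$ have diameter less than $\ell/3$.

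Consequently the average in (19) equals a function of $\mu$ alone, up to $O(L^{-\infty})$, uniformly in $0\le\mu\le1$.

At $\mu=0$ the black strips are independent, and $Y(0)=e^{yLt/2}(1+O(L^{-\infty}))$. Integrating (19) gives $Z_L(t)=2e^{c_0Lt}(1+O(L^{-\infty}))$, with $c_0$ independent of $L$ and $t$. Since $e(0)=0$, we have $c_0=0$. This proves (14).

### B. Finite field

**Imaginary field.** The construction of $X$ also applies to imaginary $b$, with $\sum_j|\lambda_j|^2\le C_t$. We first show that its spectrum is then real.

On an even ring take $J_\perp>0$, and rotate every second spin by $\pi$ about the $y$ axis. The negative of the bond term becomes

$$
J_\perp\big[T^x\otimes T^x+(iT^y)\otimes(iT^y)\big]+J_z\,T^z\otimes T^z ,
$$

in which each term has the same real matrix at both ends. The field becomes staggered. The kernels of even and odd cells are therefore symmetric and complex conjugate to each other. So $Z_n={\rm Tr}(WW^*)^{n/2}$ for some operator $W$ and all even $n\ge4$. Since power sums determine the spectrum, every $\lambda_j^2$ is nonnegative.

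Let $L_0$ be the least even integer above $\sqrt t$. By (15), the sectors $\nu\ne0$ contribute $O(2^Le^{-\gamma t})$ to (14). Hence (14) also holds for imaginary $b$, at $L=L_0,2L_0,3L_0$. Lemma 2, applied to $x_j=\lambda_j^{L_0}$, gives

$$
|\lambda_1|,\,|\lambda_2|=1+O(t^{-\infty}),\qquad \sum_{j\ge3}|\lambda_j|^{L_0}=O(t^{-\infty}). \tag{20}
$$

For odd $n$ with $L_0\le n\le t^3$, it follows that $Z_n$ is within $O(t^{-\infty})$ of $-2$, $0$ or $2$. It is continuous in $b$, and it changes sign under $b\to b+2\pi i/t$, because $T^z$ is half-odd. Only the value 0 is possible. Thus, for all imaginary $b$,

$$
Z_n=1+(-1)^n+O(t^{-\infty})\qquad(L_0\le n\le t^3). \tag{21}
$$

For all $n$, Eq. (20) also gives $|G_n|\le C_te^{-n/L_0}$, with $G_n$ as in (8).

**Real field.** Choose $b_0<b_1<b_2<g$, and put $\kappa=1-b_2/g$. By (13),

$$
H-b_2T^z=\kappa H+(1-\kappa)(H-gT^z)\ge\kappa H-C .
$$

The function $Z_n(t,b)$ is even and convex in real $b$, and $H$ commutes with $T^z$. For $|{\rm Re}\,b|\le b_2$ we therefore have

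$$
|Z_n(t,b)|\le Z_n(t,b_2)\le e^{Ct}Z_n(\kappa t,0)\le C_t\,e^{nO(t^{-\infty})},
$$

where the last step uses (20) at $\kappa t$. Together with (6), this gives $1\le\lambda_1\le1+O(t^{-\infty})$ for real $|b|\le b_2$.

Apply the three-lines theorem to $G_n$ in the strip $0\le{\rm Re}\,b\le b_2$, and let $n\to\infty$. For real $|b|\le b_1$ we obtain

$$
|\lambda_3|^2\le|\lambda_1\lambda_2\lambda_3|\le\exp\big[-(1-b_1/b_2)/L_0+O(t^{-\infty})\big].
$$

This is the required bound on $\lambda_3$.

Finally take $n=n_0,n_0+1$, where $n_0$ is the least even integer above $t^2$. By (5), the eigenvalues beyond the second contribute $O(e^{Ct-ct^{3/2}})$ to $Z_n$. Hence $Z_n(t,b_1)\le3$, which bounds $|Z_n|$ in the strip $|{\rm Re}\,b|\le b_1$.

The three-lines theorem now extends (21), for these two values of $n$, to real $|b|\le b_0$. Thus $\lambda_2^{n_0}=1+O(t^{-\infty})$ and $\lambda_2^{n_0+1}=-1+O(t^{-\infty})$. Dividing one by the other completes the proof of Proposition 3. ∎

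## 4. Weak plaquette coupling regime

We first state the passage from an effective Hamiltonian to the full one in general form.

**Proposition 4.** *Let $U^0$, $U^1$ and $V$ conserve an integer charge. Let $U^0\ge0$ have a kernel spanned by two states of charges $m$ and $m+1$. Suppose that the projection of $\sum_x(U^1_x+V_{x,x+1})$ onto the product of these kernels is, up to a constant, the chain (2) with field $-b_*$. Then, for*

$$
H_\varepsilon(b)=\sum_x\big(U^0_x/\varepsilon+U^1_x+V_{x,x+1}-bQ_x\big),
$$

*the fields at which the charge per cell is $m+\frac12$ form an interval whose end points tend to $b_*\pm g$ as $\varepsilon\to0$.*

*Proof.* The parameters $p$ and $J$, and hence $\beta_0$, do not depend on $\varepsilon$.

On a fixed ring, finite-dimensional degenerate perturbation theory applies. As $\varepsilon\to0$, the bounded eigenvalues tend to those of the projected Hamiltonian, and all others tend to $+\infty$. So $Z_n$ converges, locally uniformly in $t$ and $b$, to the partition function of the XXZ chain in the field $b-b_*$, with the energy per cell shifted by ${\rm const}-(m+\frac12)b$.

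By Lemma 1 the transfer spectra converge. Letting $t\to\infty$ in (6) then shows that

$$
e_\varepsilon(b)\longrightarrow e_{XXZ}(b-b_*)-(m+\tfrac12)b+{\rm const}. \tag{22}
$$

Suppose that $0<b_0<g$. By Proposition 3 we can fix $\beta\ge\beta_0$ such that the limiting chain satisfies $C(\beta)$ for $|b-b_*|\le b_0$. The inequalities in $C(\beta)$ are strict, and $(t,b)$ ranges over a compact set. By Lemma 1, $H_\varepsilon(b)$ also satisfies $C(\beta)$ on this interval for all small $\varepsilon$.

Proposition 2 shows that $e_\varepsilon$ is affine there, with slope in $\frac12\mathbb Z$. By (22) the slope tends to $-(m+\frac12)$, so it equals this value for small $\varepsilon$.

Conversely, $e_{XXZ}$ is strictly decreasing in $|b-b_*|$ beyond $g$. By (22) and concavity, the charge per cell differs from $m+\frac12$ at any fixed such field once $\varepsilon$ is small. This also covers the case $g=0$. ∎

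It remains to project the ladder (1). The reduction is of the kind carried out in Ref. [3], and we derive the coefficients for completeness.

At $\varepsilon=0$, the lowest plaquette levels of total spin $0$, $1$ and $2$ are

$$
E_0=-\frac{r+s}2-R,\qquad E_1=-\frac{r+s}2,\qquad E_2=\frac{r+s}2 .
$$

The other singlet lies at $-(r+s)/2+R$, and the other triplets at $E_2-r$ and $E_2-s$. Let $|m\rangle$ be the lowest state with $S=S^z=m$. Since $R<r+s$, the ground state passes from $|0\rangle$ to $|1\rangle$ at $h=R$, and from $|1\rangle$ to $|2\rangle$ at $h=r+s$. At each crossing exactly two states are degenerate.

The permutations $(12)(34)$ and $(13)(24)$ leave $|0\rangle$ and $|2\rangle$ invariant. They reverse the sign of

$$
|1\rangle=\tfrac12\sum_i\sigma_iS_i^-|2\rangle,\qquad \sigma=(+,-,-,+).
$$

On the doublet $|m\rangle,|m+1\rangle$ the spins therefore project to

$$
S_i^z\to\tfrac14\big(m+\tfrac12+T^z\big),\qquad S_i^\pm\to\sigma_i\,u_m\,T^\pm, \tag{23}
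$$

with $u_1=1/2$.

To find $u_0$, let $c_m=\langle m|\vec S_2\cdot\vec S_3|m\rangle=\langle m|\vec S_1\cdot\vec S_4|m\rangle$. We have $c_1=c_2=1/4$. In the singlet, $\langle\vec S_1\cdot\vec S_{\rm tot}\rangle=0$, and the Hellmann–Feynman theorem gives

$$
c_0=-\frac34-\frac12(\partial_r+\partial_s)E_0=-\frac14+\frac{r+s}{4R}.
$$

By symmetry, $\sum_i\sigma_iS_i^+|0\rangle=4u_0|1\rangle$. Taking the norm, we obtain

$$
16u_0^2=\tfrac23\big\langle4(\vec S_1+\vec S_4)^2\big\rangle=\tfrac23(6+8c_0),\qquad\text{so}\qquad u_0^2=\frac{2R+r+s}{12R}.
$$

On the bonds between plaquettes, $\sigma_3\sigma_1=\sigma_4\sigma_2=-1$ and $\sigma_4\sigma_1=+1$. Substituting (23) in (1) then gives

$$
J_\perp=u_m^2(d-2w),\qquad J_z=\frac{d+2w}{16},\qquad b_*=(2m+1)J_z+d\,(c_{m+1}-c_m).
$$

Write $h$ as the crossing field plus $\varepsilon b$, and divide (1) by $\varepsilon$. Proposition 4 applies, and it yields (4). The two windows are the conditions $J_z>|J_\perp^{(m)}|$. This proves the Theorem. ∎

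## 5. Conclusions

We have proved that the plateaus at $1/4$ and $3/4$ exist in the infinite ladder, with all orders in the coupling between plaquettes included. Since $C(\beta)$ is an open condition, they occupy open sets of couplings. These are wedges at $\delta_1=\delta_2=1$, whose openings are fixed by the ratio

$$
\frac dw=\frac{J_2(1-\delta_2)}{J_1(1-\delta_1)} .
$$

Because $u_0^2>1/4$, the window of the $1/4$ plateau lies strictly inside that of the $3/4$ plateau. For $r=s$ it is $26/19<d/w<38/13$. The plateaus at $0$ and $1/2$ are also present for small $\varepsilon$, by the stability of gapped product states [14]. All four therefore coexist in the smaller window.

Both windows contain the line $d=2w$, whose special role was noted in Ref. [3]. There the first-order Hamiltonian is of Ising type and conserves the magnetization of each plaquette. This is a natural candidate for the hidden symmetry suspected in Ref. [2]. The example studied in that paper has $d/w=1.75$, which lies in both windows.

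Proposition 4 is not tied to this geometry. It applies to the ladder of Ref. [3] at each two-fold level crossing with $J_z>0$. For the frustrated ladder with strong rungs, legs $J_\parallel$ and both diagonals $J_\times$, it proves the $1/2$ plateau predicted in Ref. [4] on the full range $1/3<J_\times/J_\parallel<3$.

Three limitations remain. We have no explicit bound on how small $\varepsilon$ must be, so the particular couplings of Ref. [2] are not certified. Outside the windows we show that the width is $o(\varepsilon)$, not that it vanishes. Finally, this regime has wide plateaus at $0$ and $1/2$, so it does not account for their absence in NH$_4$CuCl$_3$.
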